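\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remax}{Theorem \ref{th:max}}
\newtheorem*{resub}{Theorem \ref{th:sub}}
\newtheorem*{relow}{Theorem \ref{th:low}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}
\title{\textbf{Optimal Quantum Algorithms for Identifying Hidden Strings and the Bases of a Matroid}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Zhang and Li showed that the two bases of a 2-bases matroid, viewed as hidden $n$-bit strings, can be identified with seven quantum queries to the max inner product oracle, or with $\frac n2+O(\sqrt n)$ queries to the sub-set oracle. They left the case of more strings open. We determine the quantum query complexity for any number of strings. For matroids with at most $k$ bases, where $2\le k\le\binom{n}{\lfloor n/2\rfloor}$, it is $\Theta(k/\log k)$ with the max inner product oracle, independently of $n$, and $\Theta(\sqrt{n\min\{n,k\}}+k/\log k)$ with the sub-set oracle. For two strings this replaces $\frac n2+O(\sqrt n)$ by the optimal $\Theta(\sqrt n)$, and we also show that three max inner product queries suffice with no error. As an application, an arbitrary matroid on $n$ elements is identified with $\Theta(2^n/n^{3/2})$ quantum rank or independence queries, against $\Theta(2^n/\sqrt n)$ classical queries.
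\end{abstract}

\maketitle

\section{Introduction}

Recovering a string from an oracle is one of the oldest sources of quantum speedups, and the size of the speedup depends on the oracle. One inner product query is enough \cite{BV}. With single-bit queries, van Dam \cite{vD} needs $\frac n2+O(\sqrt n)$. Ambainis and Montanaro \cite{AM} studied group testing, and Belovs \cite{Bel} showed that $h$ marked items are found with $\Theta(\sqrt h)$ tests. Kothari \cite{Kot} gave the optimal general bound in terms of the length of the oracle and the number of candidates.

Huang, Zhang and Li \cite{HZL} considered oracles that hide several strings at once, namely the bases of a matroid. For two strings they gave an algorithm with seven max inner product queries and success probability about $0.969$, and an algorithm with $\frac n2+O(\sqrt n)$ sub-set queries. They proposed extending the problem to more strings. Other work on matroid oracles concerns particular properties or classes. Huang, Luo and Li \cite{HLL} studied quantum algorithms for matroid properties. Lee and Santha \cite{LS} note that one base of a matroid of rank $r$ can be found with $O(\sqrt{nr})$ quantum independence queries, which is linear when $r=\Theta(n)$. Classically, Chakrabarty and Liao \cite{CL} learn partition matroids, and Aprile and Ronco \cite{AR} find the connected components of a matroid. We know of no earlier improvement of the upper bounds of \cite{HZL}.

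In this paper we solve the problem for any number of strings, up to constant factors, in both oracle models. We give the background first and then state the results.

\subsection{Background Knowledge}

\noindent\textbf{Notations}. Logarithms have base 2. A string in $\{0,1\}^n$ is identified with its set of 1s in $[n]=\{1,\dots,n\}$, so that $x\cdot s=|x\cap s|$. We write $X+e$ for $X\cup\{e\}$ and use $-$ for set difference.

\begin{definition}[The Two Oracles \cite{HZL}]
Let $S\subseteq\{0,1\}^n$. The \emph{max inner product oracle} is $O_{max}(x)=\max_{s\in S}x\cdot s$. The \emph{sub-set oracle} $O_{sub}(x)$ is $1$ if $x\subseteq s$ for some $s\in S$, and $0$ otherwise.
\end{definition}

A quantum query adds the value to an answer register, modulo $2$ for $O_{sub}$ and modulo a power of two larger than $n$ for $O_{max}$. ``With high probability'' means with probability at least $2/3$.\\

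\noindent\textbf{Hidden String Problem with at most $k$ strings ($k$-HSP):} The set $S$ is promised to be the set of bases of a matroid on $[n]$, with $|S|\le k$. Given $O_{max}$ or $O_{sub}$, identify $S$.\\

We assume $2\le k\le\binom n{\lfloor n/2\rfloor}$, since no matroid on $[n]$ has more bases. The problem \textbf{HSP} of \cite{HZL} is the case $|S|=2$, that is, $S=\{s,s'\}$ with $|s|=|s'|$ and $|s\oplus s'|=2$. As observed there, $O_{max}$ is the rank function and $O_{sub}$ tests independence. In particular, two queries to $O_{max}$ simulate one query to $O_{sub}$.\\

\noindent\textbf{Matroids}. We use the terminology of \cite{Oxl}. Let $M$ be a matroid of rank $r$ on $E$, and let $b(M)$ be its number of bases. The \emph{fundamental graph} of a base $B$ joins $e\in B$ to $f\notin B$ when $B-e+f$ is a base. If $N_B(f)$ is the neighbourhood of $f$, then $N_B(f)+f$ is the unique circuit in $B+f$. We need four standard facts.

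\begin{itemize}
\item[\textbf{M1}.] An independent set can be completed to a base with elements of any given base $B$. Hence $E-B$ has at most $b(M)$ independent subsets, and each of them has at most $\log b(M)$ elements.
\item[\textbf{M2}.] Let $B,B'$ be bases. Every $e\in B-B'$ and every $f\in B'-B$ occurs in some pair $(e,f)\in(B-B')\times(B'-B)$ for which $B-e+f$ is a base.
\item[\textbf{M3}.] An $r$-set $X$ of rank $r-1$ contains a unique circuit $C(X)$, and $D(X)=E-\cl(X)$ is the unique cocircuit disjoint from $X$. For $e\in X$ and $f\notin X$, the set $X-e+f$ is a base if and only if $e\in C(X)$ and $f\in D(X)$.
\item[\textbf{M4}.] If the fundamental graph of $B$ has a unique perfect matching between $I\subseteq B$ and $J\subseteq E-B$, then $(B-I)\cup J$ is a base \cite[Chapter 39]{Sch}.
\end{itemize}

\noindent\textbf{Quantum tools}. A \emph{priced procedure} is a deterministic procedure with a Boolean oracle and two kinds of steps. It may choose a weight $w>0$ and make one query, paying $w$ for the answer 1 and $1/w$ for the answer 0. It may also pay $q$ to evaluate a function of the oracle whose bounded-error quantum query complexity, on the inputs that reach this step, is at most $q$.

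The following lemma combines the weighted decision trees of \cite{LL,BT,CMP} with the composition theorem of \cite{Kot}. We include its short proof.

\begin{lemma}\label{le:price}
If a priced procedure pays at most $T$ on every input, then its output can be computed with high probability using $O(T)$ quantum queries.
\end{lemma}

\begin{proof}[\textbf{Proof.}]
By \cite{LMRSS}, the quantum query complexity of a function $F$ of an oracle string $\omega$ is, up to a constant factor, the minimum of $\max_\omega\max\{\sum_j\|u_{\omega j}\|^2,\sum_j\|v_{\omega j}\|^2\}$ over vectors satisfying
\[
\sum_{j:\,\omega_j\ne\omega'_j}\langle u_{\omega j},v_{\omega' j}\rangle=\mathbf 1[F(\omega)\ne F(\omega')]\qquad\text{for all }\omega,\omega'.
\]
For a query at $j$ with weight $w$, take the scalars $u_{\omega j}=v_{\omega j}=\sqrt w$ if $\omega_j=1$ and $1/\sqrt w$ otherwise. For a step of the second kind, take an optimal solution. Place the solutions for different nodes of the decision tree in orthogonal spaces, and give each input the sum of its vectors along its path.

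The objective value is $O(T)$. Two inputs get different answers at exactly one common node if they reach different leaves, and at none otherwise. So the vectors are feasible for the function that returns the leaf.
\end{proof}

A \emph{scan} is a possibly adaptive sequence of queries in which the weight is $\sqrt{(z'+1)/(v'+1)}$ after $z'$ answers 0 and $v'$ answers 1. A scan with $z$ answers 0 and $v$ answers 1 in total pays at most
\begin{equation}\label{eq:scan}
\sqrt{z+1}\sum_{a=1}^{v}\frac1{\sqrt a}+\sqrt{v+1}\sum_{a=1}^{z}\frac1{\sqrt a}\le4\sqrt{(z+1)(v+1)}.
\end{equation}

\begin{lemma}[Belovs \cite{Bel}]\label{le:gt}
An unknown subset $A$ of a finite set, with $|A|\le h$, can be found with high probability using $O(\sqrt h)$ quantum queries of the form ``does $Y$ meet $A$?''.
\end{lemma}

\subsection{Our Contributions}

\begin{theorem}\label{th:max}
$k$-\textbf{HSP} can be solved with high probability using $O(k/\log k)$ quantum queries to the max inner product oracle. Three queries solve \textbf{HSP} with certainty.
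\end{theorem}

\begin{theorem}\label{th:sub}
$k$-\textbf{HSP} can be solved with high probability using $O(\sqrt{n\min\{n,k\}}+k/\log k)$ quantum queries to the sub-set oracle. In particular, $O(\sqrt n)$ queries solve \textbf{HSP}.
\end{theorem}

\begin{theorem}\label{th:low}
Both bounds for $k$-\textbf{HSP}, and the bound $O(\sqrt n)$ for \textbf{HSP}, are optimal up to constant factors. A randomized classical algorithm for $k$-\textbf{HSP} needs $\Omega(k+n/\log n)$ max inner product queries or $\Omega(k+n)$ sub-set queries.
\end{theorem}

All implied constants are absolute. We count queries only and make no claim about running time.

For constant $k$, the improvement to $O(\sqrt n)$ is a short reduction to Lemma \ref{le:gt}. The main work is the term $k/\log k$, which says that $k$ bases can be listed with $o(k)$ queries. Here we borrow two ideas from the counting of matroids by Bansal, Pendavingh and van der Pol \cite{BPP}. One is the maximum-degree rule of Kleitman and Winston \cite{KW}. The other is that two flats describe all the neighbours of a non-base. Describing a matroid layer by layer also has a precedent in \cite{PP}. The estimates in \cite{BPP,PP} are in terms of $\binom nr$, which can be exponentially larger than $k$. We charge the work to the actual bases, and we match the weight of each query to the current degree.

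Sections \ref{sec:max}, \ref{sec:sub} and \ref{sec:low} prove the three theorems in order. Section \ref{sec:app} gives consequences for matroid problems, and Section \ref{sec:con} concludes.

\section{Quantum Algorithms with the Max Inner Product Oracle}\label{sec:max}

The \emph{core} $E\subseteq[n]$ is the set of positions at which the hidden strings do not all agree. It consists of the elements that are neither loops nor coloops. We prove Theorem \ref{th:max} by first finding the core (Lemma \ref{le:coremax}) and then learning the strings on it (Lemma \ref{le:main}).

From now on $M$ is the restriction of the hidden matroid to $E$. It has no loops or coloops, and the hidden strings are its bases with the coloops of the hidden matroid added. Let $m=|E|$, let $r$ be the rank of $M$, and put $c=m-r$.

\subsection{Information Extraction with the Max Inner Product Oracle}

\begin{lemma}\label{le:size}
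Let $R$ be a base of $M$, and let $\delta_i$ be the degree of $i\in R$ in its fundamental graph. Then $\sum_i\delta_i(c-\delta_i)$, $rc$ and $m$ are all at most $2k$.
\end{lemma}

\begin{proof}[\textbf{Proof.}]
Assume $m>0$, and let $b_d$ count the bases $B$ with $|B-R|=d$. The fundamental graph has no isolated vertex. The sum counts the triples $(i,j,j')$ in which $ij$ is an edge and $ij'$ is a non-edge. Choose a neighbour $i'$ of $j'$. By \textbf{M4}, $R-i-i'+j+j'$ is a base. This base and the choice of $i$ among the two removed elements determine the triple. So the sum is at most $2b_2$.

Since $\delta_i\ge1$, there are at most $2b_2$ non-edges. Hence $rc\le b_1+2b_2\le2(k-1)$, and $m\le rc+1\le 2k$.
\end{proof}

\begin{lemma}\label{le:coremax}
The core and the set of coloops can be found with high probability using $O(\sqrt k)$ queries to $O_{max}$.
\end{lemma}

\begin{algorithm}
\caption{Finding the core with the max inner product oracle.}\label{al:coremax}
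\begin{algorithmic}[1]
\STATE Prepare $2^{-n/2}\sum_x(-1)^{O_{max}(x)}|x\rangle$ with one query, apply $H^{\otimes n}$, and measure a string $\tau$.
\STATE Use Lemma \ref{le:gt} to find the set $A_0$ of non-loops outside $\tau$.
\STATE Use Lemma \ref{le:gt} to find the set $A_1$ of non-coloops inside $\tau$.
\RETURN the core $A_0\cup A_1$ and the coloops $\tau-A_1$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[\textbf{Proof.}]
Step 1 of Algorithm \ref{al:coremax} is the sampling step of \cite{HZL}. If $K$ is the set of coloops, then $O_{max}(x)=|x\cap K|+O_{max}(x\cap E)$. Before the Hadamard gates, each coloop qubit is therefore $|-\rangle$ and each loop qubit is $|+\rangle$. So $K\subseteq\tau\subseteq K\cup E$ with certainty.

It follows that $A_0=E-\tau$ and $A_1=E\cap\tau$, and both have at most $2k$ elements. A set $Y$ contains a non-loop exactly when $O_{max}(Y)>0$. It contains a non-coloop exactly when $O_{max}([n]-Y)>O_{max}([n])-|Y|$. These are the tests that Lemma \ref{le:gt} needs.
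\end{proof}

\subsection{Learning the Bases of the Core}

The next lemma uses only the weaker oracle, so it serves in both models.

\begin{lemma}\label{le:main}
Given $E$, all bases of $M$ can be found with high probability using $O(k/\log k)$ queries to $O_{sub}$.
\end{lemma}

We describe a priced procedure here and bound its price in the next subsection. Since $m\le2k$, we may assume that $k$ exceeds a large absolute constant. We also assume $m>0$, and put $L=\log k$.

First find a base $R$ by running the greedy algorithm as a scan. By Eq.~\eqref{eq:scan} and Lemma \ref{le:size}, this costs $O(\sqrt k)$. Call the elements of $R$ \emph{rows} and those of $P=E-R$ \emph{columns}. For $I\subseteq R$ and $J\subseteq P$, write
\[
[I,J]=(R-I)\cup J .
\]
If $|I|=|J|=d$, we call this $r$-set a \emph{pair of level $d$}. Let $b_d$ be the number of bases of level $d$. By \textbf{M1}, $b_d=0$ for $d>L$.

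Every remaining query asks whether a pair is a base. Passing to the dual matroid and complementing all sets exchanges rows with columns, and $C(X)$ with $D(X)$. We refer to this symmetry as \emph{duality}.

Level 1 is the fundamental graph of $R$. By duality assume $r\le c$, so that $r\le\sqrt{2k}$. Scan the $c$ possible edges at each row. By Cauchy--Schwarz and Lemma \ref{le:size}, the price is at most
\begin{equation}\label{eq:levelone}
4\sum_{i\in R}\sqrt{(\delta_i+1)(c-\delta_i+1)}\le4\sqrt{r\,(2k+r(c+1))}=O(k^{3/4}).
\end{equation}

Now fix $2\le d\le L$ and suppose that all lower levels have been learned. Pairs have level $d$ unless stated otherwise. Put
\[
\eta=2^{-7},\qquad \ell=\eta^2L^2/d,\qquad\gamma_0=d\ell/6=\eta^2L^2/6 .
\]

\noindent\textbf{What is known.} A matroid on $E$ is \emph{consistent} if it has the same bases as $M$ at levels $0,\dots,d-1$ and agrees with all answers received at level $d$. A statement is \emph{known} if it holds in every consistent matroid. A pair is \emph{determined} if it is known to be a base or known to be a non-base. Two pairs are \emph{linked} if, in each consistent matroid, both or neither are bases. All of this can be computed without queries, and what is known stays known.

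The \emph{children} of $X=[I,J]$ are the pairs $X+i-j$ of level $d-1$, where $i\in I$ and $j\in J$. We call $X$ \emph{critical} if all its children are bases.

\begin{lemma}\label{le:critical}
Every undetermined pair is critical.
\end{lemma}

\begin{proof}[\textbf{Proof.}]
Let $G\subseteq I\times J$ index the children of $X$ that are bases. Since $X$ is a base of some consistent matroid, \textbf{M2} applied to $X$ and $R$ shows that every $i$ and every $j$ occurs in $G$. In some other consistent matroid $X$ is a non-base. There it has rank $r-1$, and \textbf{M3} shows that $G$ is a product set. Hence $G=I\times J$.
\end{proof}

A critical non-base $X=[I,J]$ has rank $r-1$, with $J\subseteq C(X)$ and $I\subseteq D(X)$. Put
\[
C'(X)=C(X)-J\subseteq R-I,\qquad D'(X)=D(X)-I\subseteq P-J .
\]
We call it \emph{wide} if $|C'(X)|\ge\ell$ or $|D'(X)|\ge\ell$, and \emph{narrow} otherwise.\\

\noindent\textbf{Lines.} A \emph{column line} is a set $[I,J']$ with $|I|=d$ and $|J'|=d-1$. Its \emph{members} are the pairs that contain it. A \emph{row line} is a set $[I',J]$ with $|I'|=d-1$ and $|J|=d$. Its members are the pairs that it contains. Each pair is a member of $d$ lines of each kind. Two pairs are \emph{neighbours} if they differ by one exchange, and then they share exactly one line.

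If $X$ is a critical non-base, then by \textbf{M3} each of its column lines has exactly $|D'(X)|$ members that are bases, and each of its row lines has exactly $|C'(X)|$. Call a line \emph{rich} if at least $\ell/2$ of its members are bases of $M$. Double counting bounds the number $\Lambda$ of rich lines:
\begin{equation}\label{eq:rich}
\Lambda\le 4d\,b_d/\ell=O(d^2b_d/L^2).
\end{equation}

For an undetermined pair $X$, let $g(X)$ be the number of its undetermined neighbours that are not linked to it. Algorithm \ref{al:level} learns level $d$. Finding that $X$ is a non-base will let us determine these $g(X)$ other pairs. We can therefore afford a high price for that answer, which makes the opposite answer cheap.

\begin{algorithm}
\caption{Learning the bases of level $d$.}\label{al:level}
\begin{algorithmic}[1]
\STATE If $b_{d-1}<k^{1/3}$, query all critical pairs with weight 1 and stop.
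\WHILE{some pair is undetermined}
\IF{some undetermined pair is a wide non-base in no consistent matroid}
\STATE Let $X=[I,J]$ be such a pair, and set $\gamma\leftarrow\gamma_0$.
\ELSE
\STATE Let $X=[I,J]$ be an undetermined pair maximizing $g$, and set $\gamma\leftarrow\min\{g(X),\gamma_0\}$.
\ENDIF
\STATE Query $X$ with weight $1/\sqrt{\gamma+1}$.
\IF{$X$ is a non-base}
\STATE Fix $i\in I$ and $j\in J$. Scan the pairs $X-j+f$ for $f\in P-J$ and $X+i-e$ for $e\in R-I$, skipping any pair that is determined when its turn comes.
\ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

Ties are broken in a fixed order. A \emph{round} is one pass through the loop, and its \emph{first query} is the query of $X$. A round is \emph{low} if $\gamma<\gamma_0$. It is \emph{wide} or \emph{narrow} if $X$ is a wide or narrow non-base of $M$, respectively. By \textbf{M3}, at the end of a wide or narrow round $C(X)$ and $D(X)$ are known, and all neighbours of $X$ are determined. Every round determines its pair $X$, so the algorithm ends with level $d$ learned.

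\subsection{The Price of Algorithm \ref{al:level}}

We first show that wide non-bases seldom have unexpected non-bases next to them. A \emph{collapse} is a time interval for which there are a wide non-base $X$ of $M$ and a neighbouring critical non-base $Y$ of $M$ such that $X,Y$ are not linked at its start and are both determined at its end.

\begin{lemma}\label{le:collapse}
Any family of disjoint collapses has $O(b_d/L^2)$ members.
\end{lemma}

\begin{proof}[\textbf{Proof.}]
Call two column lines \emph{merged} if they are known to have the same closure. Dually, call two row lines merged if they are known to contain the same circuits. This partitions the rich lines into at most $\Lambda$ classes, and the partition only gets coarser. We show that a collapse reduces the number of classes by at least $d^2/4$. The lemma then follows from Eq.~\eqref{eq:rich}.

By duality let $X=[I,J]$ and $Y=[I,J-j+f]$. Put $W=J+f$ and $U=[I,W]$, and let $X_a=U-a$ for $a\in W$.

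\emph{All column lines $U-a-a'$, for distinct $a,a'\in W$, are independent.} By \textbf{M1}, a column line is independent exactly when it lies in a base of level $d-1$, so all consistent matroids agree on this. Suppose that one of these lines is dependent, and take a circuit inside it in any consistent matroid. The column lines of $X$ and $Y$ are independent, as $X$ and $Y$ are critical. So the circuit contains both $f$ and $j$, which gives $\cl(X)=\cl(Y)$. Then $X$ and $Y$ are linked from the outset, a contradiction.

Consequently, if two of the pairs $X_a$ are non-bases of a consistent matroid, then their common line spans $U$, and $U$ has rank $r-1$. In that case every $X_a$ is a non-base with
\[
D(X_a)=D(X),\qquad C(X_a)\cap W=W-a,
\]
and is therefore critical. All this is known at the end of the collapse. At its start, $U$ is not known to have rank $r-1$, since $X$ and $Y$ are not linked. So there is $a_0\in W$ such that no $X_a$ with $a\ne a_0$ is known to be a non-base at the start.

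\emph{Case 1: $|D'(X)|\ge\ell$.} All lines $U-a-a'$ are rich, and they are merged at the end. If two of them are merged at the start, their union is known to have rank $r-1$. That union is $U$ or some $X_a$, so it must be $X_{a_0}$. Hence the $\binom d2$ lines with $a_0\notin\{a,a'\}$, together with any one of the other lines, are pairwise unmerged at the start. The number of classes drops by at least $\binom d2\ge d^2/4$.

\emph{Case 2: $|C'(X)|\ge\ell$.} The set $U$ has nullity 2. Each $e\in C'(X)$ lies in a circuit of $U$, so $U-e$ contains only one circuit. The circuits $C(X_a)$ are distinct, so at most one of them avoids $e$. Thus at most one of them avoids more than half of $C'(X)$. This leaves at least $d-1$ elements $a\ne a_0$ with $|C'(X_a)|\ge\ell/2$.

For each such $a$, the $d$ row lines $X_a+i$, $i\in I$, are rich. They are spanning sets of size $r+1$, so each contains exactly one circuit. If two of them were merged at the start, that circuit would be known to lie in $X_a$, contrary to $a\ne a_0$. At the end all $d$ are merged, with circuit $C(X_a)$. Different $a$ give different classes, so the number of classes drops by at least $(d-1)^2\ge d^2/4$.
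\end{proof}

\begin{lemma}\label{le:lowrounds}
The first queries of the low rounds cost $O(b_d/L)$ in total.
\end{lemma}

\begin{proof}[\textbf{Proof.}]
Consider the start of a low round and any undetermined pair $Y$. Then $g(Y)\le g(X)=\gamma$, and $Y$ is a wide non-base of some consistent matroid $M'$. Call a line of $Y$ \emph{good for $Y$} if it is rich and at most $3\gamma/d$ of its members are counted by $g(Y)$.

We claim that more than $2d/3$ lines are good for $Y$. There are $d$ lines of $Y$ that each have at least $\ell$ members which are bases of $M'$. None of these members is linked to $Y$. So each of them is either counted by $g(Y)$, or is determined and hence a base of $M$. Fewer than $d/3$ of these lines have more than $3\gamma/d$ counted members. The others are rich, because $3\gamma/d<\ell/2$. This proves the claim.

Say that a low round \emph{uses} a line if the line is good, at the start of the round, for some pair that the round determines. Pairs linked to a determined pair are determined. So after the round a used line has at most $3\gamma/d$ undetermined members, and each later use determines one of them. Fix a power of two $\Gamma\ge1$ and consider the low rounds with $\Gamma\le\gamma+1<2\Gamma$. Together they make at most $\Lambda(6\Gamma/d+1)$ uses.

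If $X$ is a base, the first query costs at most $1/\sqrt\Gamma$, and the round uses more than $2d/3$ lines.

If $X$ is a non-base, the first query costs at most $\sqrt{2\Gamma}$, and the round also determines the $\gamma$ neighbours counted by $g(X)$. Each of them has at least $d/3$ good lines that are not lines of $X$, since it has an integer number greater than $2d/3$ of good lines and $d\ge2$. A column line $Q\not\subseteq X$ has at most two members that are neighbours of $X$. Indeed, if $Q+f$ is such a member, then $|X-Q|=2$ and $f\in X-Q$. The same holds for row lines by duality. So the round uses at least $\max\{2d/3,\gamma d/6\}\ge\Gamma d/12$ lines.

In both cases the price per use is $O(1/(d\sqrt\Gamma))$. Summing over the powers of two $\Gamma\le\gamma_0+1$, and using Eq.~\eqref{eq:rich} and $d\le L$, we get
\[
\sum_\Gamma O\Big(\frac{\Lambda\sqrt\Gamma}{d^2}+\frac{\Lambda}{d\sqrt\Gamma}\Big)=O\Big(\frac{\Lambda L}{d^2}+\frac\Lambda d\Big)=O(b_d/L).\qedhere
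\]
\end{proof}

For the narrow rounds we need a bound on the small neighbourhoods in a fundamental graph.

\begin{lemma}\label{le:few}
For every base $B$ of $M$, the number $t$ of distinct sets $N_B(f)$ of size at most $L^2$ satisfies $t\le2^{O(\sqrt L\log L)}=k^{o(1)}$.
\end{lemma}

\begin{proof}[\textbf{Proof.}]
Fix one element $f$ for each of these sets, and let $V$ be the union of the sets. We can choose at least $|V|/L^2$ of the sets in turn so that each contains an element of $V$ outside all earlier ones. This triangular pattern has a unique perfect matching. By \textbf{M4} and \textbf{M1} its size is at most $L$, so $|V|\le L^3$. Put $\lambda=2L^3$.

Among any $t'\ge2$ distinct subsets of $V$, some element lies in at least $t'/\lambda$ of them and outside at least $t'/\lambda$ of them. To see this, note that all but at most one of the sets differ from their coordinatewise majority at some element.

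Let $p=\lceil\sqrt L\rceil$. We may assume $t\ge\lambda^p$. Apply the observation $p$ times, each time to the sets that avoid the elements already chosen. This gives elements $e_1,\dots,e_p$ and disjoint families $\mathcal F_1,\dots,\mathcal F_p$, each of size at least $t/\lambda^p$, such that the sets in $\mathcal F_a$ contain $e_a$ and avoid $e_1,\dots,e_{a-1}$. By \textbf{M4}, every choice of one set from each family gives a base, and these bases are distinct. Hence $(t/\lambda^p)^p\le k$, that is, $t\le\lambda^pk^{1/p}$.
\end{proof}

\begin{lemma}\label{le:narrow}
The narrow rounds cost at most $k^{1-\eta/2+o(1)}$ in total.
\end{lemma}

\begin{proof}[\textbf{Proof.}]
Rounds occur only if $b_{d-1}\ge k^{1/3}$. Let $X=[I,J]$ be a narrow non-base, and write $C,D,D'$ for $C(X),D(X),D'(X)$. Then $|C|,|D|\le d+\ell\le L^2$. We first prove that
\begin{equation}\label{eq:heavy}
\max\{b(M/C),\,b(M\backslash D)\}\ge\theta:=\max\{k^\eta,\ m/2-L^2\}.
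\end{equation}

The matroid $M\backslash D$ has a base inside $X$. By \textbf{M1}, the set $E-X-D$ has at most $b(M\backslash D)$ independent subsets, each of size at most $\log b(M\backslash D)$. As $M$ has no loops, $b(M\backslash D)\ge|E-X-D|$. Dually, $b(M/C)\ge|X-C|$. The sum of the two is at least $m-2L^2$, which gives the second term of $\theta$.

Suppose that both numbers are below $k^\eta$. We count the bases $[I_1,J_1]$ of level $d-1$. The set $Z=J_1-J-D'$ is an independent subset of $E-X-D$. So there are at most $2^{\eta L}$ choices for $Z$, and $y:=|Z|+1\le\eta L+1$. If $|J_1\cap D'|=a$, then $|J-J_1|=a+y$. Put $\xi=\eta L/d\ge\eta$. Given $Z$, the number of choices for $J_1$ is at most
\[
\sum_a\binom{|D'|}{a}\binom d{a+y}\le\xi^{-y}(1+1/\xi)^{\ell}(1+\xi)^d\le2^{7(\eta L+1)}\exp(2\eta L).
\]
Thus there are at most $2^{11\eta L+7}$ choices for $J_1$. By duality the same bound holds for $I_1$. Therefore $b_{d-1}\le2^{14}k^{22/128}<k^{1/3}$, a contradiction. This proves Eq.~\eqref{eq:heavy}.

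Next we count the narrow rounds with $b(M/C)\ge\theta$. Let $\mathcal A$ consist of all sets $C_0-e$, where $C_0$ is a circuit of $M$ with $|C_0|\le L^2$ and $b(M/C_0)\ge\theta$, and $e\in C_0$. Adding any base of $M/C_0$ to $C_0-e$ gives a base $B$ of $M$ with $N_B(e)=C_0-e$. So each set in $\mathcal A$ is a neighbourhood for at least $\theta$ bases. Lemma \ref{le:few} gives $|\mathcal A|\le k^{1+o(1)}/\theta$.

Put two sets of $\mathcal A$ in one class when they are known to have the same closure. In a round being counted, take distinct $j,j'\in J$. At the start of the round, $C-j$ and $C-j'$ are in different classes, since otherwise $C$, and hence $X$, would be known to be dependent. At its end $C$ is known to be a circuit, so they are in the same class. There are therefore at most $|\mathcal A|$ such rounds. By duality the same estimate holds for the rounds with $b(M\backslash D)\ge\theta$.

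The scan in a narrow round has at most $m$ answers 0 and fewer than $2\ell$ answers 1. Also $m\le2\theta+2L^2\le4\theta$. By Eq.~\eqref{eq:scan}, the whole round costs $O(L\sqrt\theta)$. The total is at most $k^{1+o(1)}/\sqrt\theta\le k^{1-\eta/2+o(1)}$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{le:main}.}]
Since $d\ge2$, a critical pair can be recovered from two of its children. So if Algorithm \ref{al:level} stops in its first line, it pays at most $b_{d-1}^2<k^{2/3}$. Otherwise, Lemmas \ref{le:lowrounds} and \ref{le:narrow} leave three contributions to bound.

\emph{First queries with $\gamma=\gamma_0$ and answer 1.} There are at most $b_d$ of these, and each costs $O(1/L)$.

\emph{First queries of wide rounds with $\gamma=\gamma_0$.} Since $M$ is consistent, a wide round chooses $X$ in the second branch of the algorithm, so $g(X)\ge\gamma_0$. The round determines all the neighbours counted by $g(X)$. In at most $b_d/\gamma_0$ rounds are they all bases. Every other such round is a collapse, by Lemma \ref{le:critical}. By Lemma \ref{le:collapse} there are $O(b_d/L^2)$ rounds in all, and each first query costs $O(L)$.

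\emph{Scans of wide rounds.} Let such a scan have $z$ answers 0 and $v$ answers 1. The $v$ bases were counted by $g(X)$, so $v\le\gamma$ unless $\gamma=\gamma_0$. In either case $\sqrt{v+1}\le\sqrt{\gamma+1}+v/\sqrt{\gamma_0+1}$. Hence
\[
\sqrt{(z+1)(v+1)}\le\sqrt{v+1}+zL+\frac{v+1}L=O\Big(\sqrt{\gamma+1}+zL+\frac vL\Big).
\]
The term $\sqrt{\gamma+1}$ is the price of the first query of the round, and these prices have already been shown to sum to $O(b_d/L)$. The values $v$ sum to at most $b_d$. Each query of the scan with answer 0 is a collapse, because just before it $X$ is determined and the queried pair is not. So the values $z$ sum to $O(b_d/L^2)$.

Thus level $d$ costs at most $O(b_d/L)+k^{1-\eta/2+o(1)}$. There are at most $L$ levels, and $\sum_db_d\le k$. Adding the greedy scan and Eq.~\eqref{eq:levelone} gives a total price of $O(k/L)$. Lemma \ref{le:price} completes the proof.
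\end{proof}

\subsection{Proof of Theorem \ref{th:max}}

\begin{remax}
$k$-\textbf{HSP} can be solved with high probability using $O(k/\log k)$ quantum queries to the max inner product oracle. Three queries solve \textbf{HSP} with certainty.
\end{remax}

\begin{proof}[\textbf{Proof.}]
Apply Lemma \ref{le:coremax} and then Lemma \ref{le:main}, with the error of each reduced to $1/6$ by majority vote. This identifies $S$ with $O(\sqrt k+k/\log k)=O(k/\log k)$ queries.

For \textbf{HSP}, let $s$ and $s'$ differ at positions $i$ and $j$, and let $K=s\cap s'$. Then $O_{max}(x)=|x\cap K|+(x_i\vee x_j)$. Writing $\bar x$ for the complement of $x$, we get
\[
O_{max}(x)+O_{max}(\bar x)=|K|+1+(x_i\oplus x_j).
\]
Two queries therefore prepare $\pm2^{-n/2}\sum_x(-1)^{x_i+x_j}|x\rangle$. Applying $H^{\otimes n}$ and measuring gives $\{i,j\}$ with certainty. A third query, in Step 1 of Algorithm \ref{al:coremax}, gives $\tau$ with $\tau-\{i,j\}=K$. The hidden strings are $K+i$ and $K+j$.
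\end{proof}

\section{Quantum Algorithms with the Sub-set Oracle}\label{sec:sub}

In view of Lemma \ref{le:main}, it remains to find the core using $O_{sub}$.

\subsection{Information Extraction with the Sub-set Oracle}

\begin{lemma}\label{le:coresub}
Let $h=\min\{n,2k\}$. The core and the set of coloops can be found with high probability using $O(\sqrt{nh}+k^{3/4})$ queries to $O_{sub}$.
\end{lemma}

For an independent set $B$ and a set $T$ disjoint from it, let $Z$ be the set of $e\in T$ for which $B+e$ is independent. Define $F(B,T)=Z$ if $B\cup Z$ is independent, and $F(B,T)=\bot$ otherwise.

\begin{algorithm}
\caption{Finding the core with the sub-set oracle.}\label{al:coresub}
\begin{algorithmic}[1]
\STATE Let $p$ be the power of two in $[n/h,2n/h)$. Split $[n]$ into at most $h$ blocks of size at most $p$, and set $B\leftarrow\emptyset$.
\WHILE{some block $T$ remains}
\STATE If $F(B,T)=\bot$, replace $T$ by its two halves. Otherwise add $F(B,T)$ to $B$ and discard $T$.
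\ENDWHILE
\STATE Scan the singletons outside $B$ to find the set $P$ of non-loops there.
\STATE Find $R=\bigcup_{f\in P}N_B(f)$.
\RETURN the core $R\cup P$ and the coloops $B-R$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[\textbf{Proof.}]
Throughout Algorithm \ref{al:coresub}, $B$ is a maximal independent subset of the union of the discarded blocks. So it ends as a base, and then $P=E-B$ and $R=E\cap B$. We bound the price of the algorithm and apply Lemma \ref{le:price}. Recall that $|E|\le h$.

We claim that $F(B,T)$ has quantum query complexity $O(\sqrt{|T|})$. If $B\cup Z$ is independent and $Y\subseteq T$, then $B\cup Y$ is dependent exactly when $Y$ meets $T-Z$. Run the algorithm of Lemma \ref{le:gt} with these tests, whether or not this promise holds, to get a candidate $Z'\subseteq T$ for $Z$. Check that $B\cup Z'$ is independent. Check by Grover search \cite{Gro} that $B+e$ is dependent for all $e\in T-Z'$. Output $Z'$ if both checks pass, and $\bot$ otherwise. The two conditions hold exactly when $F(B,T)=Z'$, which proves the claim.

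If $F(B,T)=\bot$, then some circuit in $B\cup Z$ contains at least two elements of $T$, and these belong to the core. Blocks obtained by the same number of halvings are disjoint, so at most $h/2$ of them are split. Hence at most $h$ blocks arise after $a$ halvings, each of size at most $p/2^a$. The loop costs
\[
\sum_{a\ge0}O\big(h\sqrt{p/2^a}\big)=O(\sqrt{nh}).
\]
The scan has $c\le h$ answers 1, so it also costs $O(\sqrt{nh})$.

If $c=0$ we are done. Otherwise $|R|\le\rho:=2k/c$ by Lemma \ref{le:size}. For $f\in P$ and $Y\subseteq B$, the set $B+f-Y$ is independent exactly when $Y$ meets $N_B(f)$. For each $f$ in turn, one query tells whether $N_B(f)$ has an element not yet found. If so, Lemma \ref{le:gt} finds $N_B(f)$ at price $O(\sqrt\rho)$. This happens at most $\min\{c,\rho\}\le c^{3/4}\rho^{1/4}$ times. So finding $R$ costs $c+O(k^{3/4})$, and $c\le h\le\sqrt{nh}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:sub}}

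\begin{resub}
$k$-\textbf{HSP} can be solved with high probability using $O(\sqrt{n\min\{n,k\}}+k/\log k)$ quantum queries to the sub-set oracle. In particular, $O(\sqrt n)$ queries solve \textbf{HSP}.
\end{resub}

\begin{proof}[\textbf{Proof.}]
Apply Lemma \ref{le:coresub} and then Lemma \ref{le:main}, each with error $1/6$. The term $k^{3/4}$ is $O(k/\log k)$.
\end{proof}

\section{Quantum and Classical Lower Bounds}\label{sec:low}

\begin{relow}
Both bounds for $k$-\textbf{HSP}, and the bound $O(\sqrt n)$ for \textbf{HSP}, are optimal up to constant factors. A randomized classical algorithm for $k$-\textbf{HSP} needs $\Omega(k+n/\log n)$ max inner product queries or $\Omega(k+n)$ sub-set queries.
\end{relow}

\begin{proof}[\textbf{Proof.}]
We use the sparse paving matroids of Knuth \cite{Knu}, with the colouring of Graham and Sloane \cite{GS}. Let $u$ be the largest integer with $N:=\binom u{\lfloor u/2\rfloor}\le k$, and put $q=\lfloor u/2\rfloor$. Then $2\le u\le n$, $N>k/2$ and $u=O(\log k)$.

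Let $\mathcal G$ be a family of $q$-subsets of $[u]$, no two of which differ by one exchange. The other $q$-subsets are the bases of a matroid $M_{\mathcal G}$ \cite[Lemma 8]{BPP}. In it, a set $A\subseteq[u]$ has rank $q-1$ if $A\in\mathcal G$, and rank $\min\{|A|,q\}$ otherwise. Add $n-u$ loops to get an instance of $k$-\textbf{HSP}. A query to either oracle can be simulated with two queries to the indicator string of $\mathcal G$.

Colour each $q$-set by the sum of its elements modulo $u$. Sets that differ by one exchange get different colours, and some colour class $\mathcal F$ has at least $N/u$ members. Every $\mathcal G\subseteq\mathcal F$ is allowed, so identifying $M_{\mathcal G}$ computes the parity of $|\mathcal F|$ arbitrary bits. By \cite{BBCMW}, this needs $\Omega(|\mathcal F|)=\Omega(k/\log k)$ quantum queries to either oracle.

Next let $a=\min\{k,\lceil n/2\rceil\}$. For $\omega\in\{0,1\}^n$ of weight $a-1$ or $a$, consider the matroid whose independent sets are $\emptyset$ and the singletons $\{e\}$ with $\omega_e=1$. It has at most $k$ bases, and a sub-set query reads at most one bit of $\omega$. Distinguishing the two weights takes $\Omega(\sqrt{a(n-a+1)})=\Omega(\sqrt{n\min\{n,k\}})$ quantum queries, by the adversary bound \cite{Amb} applied to strings at distance one. For \textbf{HSP}, identifying the bases $\{1\}$ and $\{e\}$, with $e$ unknown, is a search among $n-1$ items and needs $\Omega(\sqrt n)$ sub-set queries.

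Classically, distinguishing $\mathcal G=\emptyset$ from the families with one member is a search among $N$ items, and needs $\Omega(k)$ queries. Finally, \textbf{HSP} has at least $2^{n-2}$ instances. Once its random bits are fixed, an algorithm with $T$ queries is correct on at most $(n+1)^T$ of them with $O_{max}$, and on at most $2^T$ with $O_{sub}$. Averaging gives $T=\Omega(n/\log n)$ and $T=\Omega(n)$, as in the counting argument of \cite{HZL}.
\end{proof}

The matroid promise cannot simply be dropped, as Angluin's example for monotone formulas \cite{Ang} shows. Let $k\ge3$ and $n=2(k-1)$. Let $S$ contain the complements of the $k-1$ sets $\{2a-1,2a\}$, and one unknown string $s$ that has exactly one element in each of these sets. Adding $s$ changes either oracle only at $x=s$. So identifying $k$ unrestricted strings can need $\Omega(2^{k/2})$ quantum queries.

\section{Application to Matroids}\label{sec:app}

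\subsection{Matroids with Few Bases}

Once the bases are listed, no further query is needed to compute anything about the matroid. Theorems \ref{th:max} and \ref{th:sub} therefore give the following.

\begin{corollary}
On matroids with $n$ elements and at most $k$ bases, every function of the matroid can be computed with high probability using $O(k/\log k)$ quantum rank queries, or $O(\sqrt{n\min\{n,k\}}+k/\log k)$ quantum independence queries.
\end{corollary}

Examples are the number of bases and the Tutte polynomial. The bound for rank queries is already optimal for counting bases, since $M_{\mathcal G}$ has $N-|\mathcal G|$ of them.

\subsection{Arbitrary Matroids}

\begin{corollary}\label{co:all}
With either the rank oracle or the independence oracle, identifying an arbitrary matroid on $n$ elements has quantum query complexity $\Theta(2^n/n^{3/2})$ and randomized query complexity $\Theta(2^n/\sqrt n)$.
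\end{corollary}

\begin{proof}[\textbf{Proof.}]
Take $k=\binom n{\lfloor n/2\rfloor}=\Theta(2^n/\sqrt n)$ in the three theorems. For the classical upper bound, find the rank greedily and query all sets of that size.
\end{proof}

For comparison, Kothari's theorem \cite{Kot} identifies one of $2^H$ strings of length $N$ with $O(\sqrt{NH/(1+\log(N/H))})$ queries. For matroids of rank $\lfloor n/2\rfloor$ we have $N=\binom n{\lfloor n/2\rfloor}$ and $H=\Theta(N/n)$ \cite{Knu,BPP}, which gives $O(2^n/(n\sqrt{\log n}))$. Corollary \ref{co:all} improves on this by a factor of order $\sqrt{n/\log n}$.

\section{Conclusion}\label{sec:con}

We have shown that identifying a matroid with at most $k$ bases takes $\Theta(k/\log k)$ quantum queries to the max inner product oracle and $\Theta(\sqrt{n\min\{n,k\}}+k/\log k)$ quantum queries to the sub-set oracle. For two strings, $\Theta(\sqrt n)$ sub-set queries are necessary and sufficient, and three max inner product queries give an exact algorithm. We do not know whether two such queries suffice. Algorithm \ref{al:level} examines all consistent matroids between queries, so it also remains open whether the same bounds can be reached in time polynomial in $n$ and $k$.

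\end{document}
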